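\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathcal F}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Minimizing Sequences for $L^2$ Curvature Functionals on 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Let $M$ be a closed, connected, oriented 4-manifold, and let $\F$ be one of the scale-invariant functionals
\begin{equation}\label{func}
{\mathcal R}^2=\int|R|^2,\qquad {\mathcal R}ic^2=\int|Ric|^2 .
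\end{equation}
The infimum $m$ of $\F$ over metrics on $M$ need not be attained. Anderson \cite[Theorems 1.1 and 4.10]{A} proved that it is attained in a weak sense. Some minimizing sequence of unit volume either converges to a compact orbifold, or collapses everywhere, or converges to an open orbifold $\Omega$ and collapses on the rest of $M$. The collapse is along F-structures, outside finitely many balls whose radii tend to $0$. We give a short proof of this result, which also shows that the third alternative can be omitted.

Orbifolds below are 4-dimensional, with isolated singular points modeled on $\RR^4/\Gamma$, $\Gamma\subset SO(4)$, and metrics are smooth in the uniformizing charts. A {\it possibly reducible} orbifold $V$ is obtained from a closed orbifold $X$, not necessarily connected, by making identifications within a finite set $Q$ containing the singular points. Its regular set is $V_0=X\setminus Q$. It is {\it associated to} $M$ if there is a continuous surjection $M\to V$ which is a diffeomorphism over $V_0$.

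\begin{theorem}\label{main}
There is a minimizing sequence $\{g_i\}$ for $\F$, of unit volume, with one of the following behaviors.

{\rm (I).} $(M,g_i)$ converges in the Gromov-Hausdorff topology, and smoothly on $V_0$, to a compact, oriented, possibly reducible orbifold $(V,g_0)$ associated to $M$. The metric $g_0$ is a smooth orbifold metric on $X$ and minimizes $\F$ on $X$; in particular $\nabla\F=0$. One has
\begin{equation}\label{identity}
\vol_{g_0}V=1,\qquad \F(g_0)+\sum_{k=1}^n\F(N_k)=m,
\end{equation}
where $N_1,\dots,N_n$, $n\ge0$, are the ALE spaces crushed to the singular points of $V$. Each $N_k$ minimizes $\F$ among compact perturbations.

{\rm (II).} $\sup_M\inj_{g_i}\to0$, and there are points $z_1,z_2$ and radii $\varepsilon_i\to0$ such that the curvature tends uniformly to $0$ outside $B_i=B_{z_1}(\varepsilon_i)\cup B_{z_2}(\varepsilon_i)$. A neighborhood of $M\setminus B_i$ carries an F-structure of positive rank, whose orbits have diameter at most a fixed multiple of the injectivity radius.
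\end{theorem}

These conclusions imply Cases (I) and (II) of \cite[Theorem 1.1]{A} respectively. In the more precise form \cite[Theorem 4.10]{A}, they give Case (I), with its energy identity, and Case (II) with $\Omega=\emptyset$. So Theorem \ref{main} implies both statements. It also improves the $C^0$ extension of $g_0$ across the singularities to a smooth one.

The proof in \cite{A}, which is the only one we know of, perturbs $\F$ by an $L^{2p}$ curvature term. It develops a convergence and collapse theory under $L^{2p}$ bounds, and proves regularity of weak minimizers with the help of a local Ricci flow. The perturbation is then removed using uniform estimates, the orbifold compactness theorem of \cite{A2}, and the bubble tree analysis of \cite{AC}, \cite{Ba}. Here these steps are replaced by two observations, both of which use the freedom to choose the sequence.

First, {\it collapse anywhere gives} (II). Energy is cheap in a collapsed region, as is familiar from products with a short circle. One can therefore insert there a collapsed piece of enormous volume at negligible cost. So if (II) fails, all almost minimizing metrics are non-collapsed at the scale of their curvature, apart from a trivial flat case.

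Second, {\it only the smallest bubble needs to be examined}. After smoothing by the gradient flow, we blow up at the maximum of the curvature. If the limit is non-compact, it is ALE. We then cut it out, cap the holes with cones, and minimize afresh on the resulting orbifold. This can happen only finitely often. Consequently there are no weak solutions to regularize, no singularities to remove, and no necks to estimate.

The gradient flow was developed by Streets \cite{S1}, \cite{S2}, \cite{S3} and Bour \cite{Bo}, whose work is the closest to ours in method. In particular, \cite{S2} has a trichotomy for flows of bounded curvature, \cite{Bo} constructs blow-up limits under a positive lower bound on the Yamabe constant, and \cite{S3} describes singular times in terms of concentration and collapse. The material of \S2 is essentially theirs; we include proofs since it is needed on orbifolds. Splitting off bubbles until the energy runs out is a device going back to Sacks-Uhlenbeck \cite{SU}.

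Besides standard parabolic theory and comparison geometry, we quote three results, each stated where it is used. These are compactness under pointwise curvature bounds \cite{KL}, the existence of F-structures under such bounds \cite{CG}, and a theorem of Tian-Viaclovsky on the ends of a single complete space. The first observation is proved in \S3 and the second in \S4.

\section{The Gradient Flow.}

With $|R|^2=\frac14\sum R_{ijkl}^2$ and $s$ the scalar curvature, the Chern-Gauss-Bonnet theorem reads
\begin{equation}\label{GB}
\int_M|R|^2=8\pi^2\chi(M)+\int_M\big(|Ric|^2-\tfrac14s^2\big).
\end{equation}
Put $a=\frac14$ for ${\mathcal R}^2$ and $a=0$ for ${\mathcal R}ic^2$. The gradient $G=\nabla\F$ is, cf.\ \cite[Ch.~4]{Be},
\begin{equation}\label{grad}
G=-\Delta Ric+(1-2a)\nabla^2s-(\tfrac12-2a)(\Delta s)g+R*R,
\end{equation}
and it satisfies $\dv G=0$ and $\tr G=-(2-6a)\Delta s$. Hence on a closed orbifold the flow
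\begin{equation}\label{flow}
\partial_tg=-G
\end{equation}
preserves volume and does not increase $\F$. Time scales as the fourth power of length.

The flow exists for a short time from any metric $\bar g$, by DeTurck's argument as in \cite{S1}, \cite{Bo}. Indeed, the symbol of the linearization of $G$ is $2\sigma^*\sigma$, where $\sigma$ is the symbol of the linearization of $R$ or $Ric$. It is thus non-negative, and its kernel consists of the tensors $h=\xi\otimes\eta+\eta\otimes\xi$. Adding ${\mathcal L}_Yg$ to $G$, where $Y=\Delta_{\bar g}\dv_{\bar g}g$, adds $2|\xi|^2|h(\xi,\cdot)|^2$ to the associated quadratic form at $\bar g$. The modified system is strongly parabolic, so it is solvable for a short time on a closed orbifold just as on a closed manifold. Pulling back by the flow of $Y$ gives a solution of \eqref{flow}.

We measure the curvature by the function
$$f=\max_{0\le j\le6}|\nabla^jR|^{1/(j+2)},$$
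which scales as an inverse length.

\begin{lemma}\label{smooth}
Let $g(t)$, $t\in[-1,0]$, solve \eqref{flow}, with $g(0)$ complete. Suppose $f\le2$ on $B_x(1)\times[-1,0]$, the ball being taken in $g(0)$. Then $|\nabla^jR|\le C_j$ on $B_x(\frac12)$ at time $0$, for all $j$, with universal constants $C_j$.
\end{lemma}

\begin{proof}
Pull the solution back by the exponential map of $g(0)$ at a point of $B_x(\frac12)$. This gives a solution on a Euclidean ball of a definite radius. The metric $g(0)$ is uniformly positive and bounded in $C^4$ there, cf.\ \cite[\S4]{H}. The same then holds for all $g(t)$, since $G$ and its first four covariant derivatives are bounded. So $\Delta^2$, acting on tensors, has bounded coefficients, and its principal part is scalar and uniformly Lipschitz in space and time.

The variation of $R$ in the direction $-2Ric$ is $\Delta R+R*R$. Also $\partial_ts=\Delta\tr G+\langle Ric,G\rangle$, since $\dv G=0$. Using \eqref{grad} and commuting derivatives gives the triangular system
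$$\big(\partial_t+(2-6a)\Delta^2\big)\nabla^ns=P_n,\qquad
\big(\partial_t+\tfrac12\Delta^2\big)\nabla^nR=g*\nabla^{n+4}s+P_n',$$
where $P_n$ and $P'_n$ are polynomials in $R,\nabla R,\dots,\nabla^{n+2}R$. Suppose these tensors are bounded, as they are for $n=4$. The interior $L^p$ estimates for parabolic systems \cite{So}, with $p>8$, bound $\nabla^{n+4}s$ in $L^p$ on a smaller backward cylinder, by the first equation. By the second, they then bound four space derivatives and one time derivative of $\nabla^nR$ in $L^p$. The parabolic Sobolev embedding now bounds $\nabla^{n+3}R$ pointwise, and the result follows by induction on $n$.
\end{proof}

In particular, a solution on a closed orbifold extends past any finite time up to which $f$ stays bounded. Applied to stationary solutions, the lemma gives an energy gap.

\begin{lemma}\label{gap}
Let $g$ be complete with $G=0$. If $f\le\rho^{-1}$ on $B_x(\rho)$, $\vol B_x(\rho)\ge\kappa\rho^4$ and $f(x)\ge\theta\rho^{-1}$, where $\kappa,\theta>0$, then
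$$\int_{B_x(\rho)}|R|^2\ge\delta(\kappa,\theta)>0.$$
\end{lemma}

\begin{proof}
Scale so that $\rho=1$. By Lemma \ref{smooth}, all derivatives of $R$ are bounded on $B_x(\frac12)$. By interpolation in the coordinates used above, $f(x)\ge\theta$ forces $|R|\ge c(\theta)>0$ at some point of $B_x(\frac14)$. Then $|R|\ge c(\theta)/2$ on a ball of definite radius about this point. This ball has definite volume, by the Bishop-Gromov inequality.
\end{proof}

We will use the Cheeger-Gromov compactness theorem in the following form, due to Kleiner-Lott \cite[\S4]{KL}.

\begin{theorem}\label{cpt}
Let $(U_i,g_i,x_i)$ be complete connected orbifolds with $\vol B_{x_i}(1)\ge v>0$, and with $f\le1$ on $B_{x_i}(r_i)$, where $r_i\to\infty$. Then a subsequence converges in the pointed $C^3$ topology to a complete orbifold. If each $\nabla^jR$ is uniformly bounded, the convergence is $C^\infty$.
\end{theorem}

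Convergence means that each compact domain in the limit embeds, as an orbifold, in $U_i$ for large $i$, and that the pulled back metrics converge. In particular the limit again has isolated singular points.

\section{Decompositions and Collapse.}

An {\it ALE space} is a complete, connected, non-compact orbifold with $\int|R|^2<\infty$ which, outside a compact set, consists of finitely many ends $\{|x|>r_0\}/\Gamma\subset\RR^4/\Gamma$, on which
$$\partial^j(g-g_{Eucl})=o(|x|^{-j}),\qquad j=0,1,2.$$

\begin{definition}
A {\it decomposition} of $M$ consists of a list $N_1,\dots,N_n$ of ALE spaces, a closed Riemannian orbifold $N_{n+1}=(X,g)$, possibly disconnected, and the following glueing data. Each end of each $N_k$ is assigned an {\it attaching point} in some $N_l$, $l>k$, together with a chart $\{|y|<r_1\}/\Gamma$ centered there, with the same group as the end. Distinct ends have distinct attaching points. We require that $M$ result from truncating the ends, deleting small balls about the attaching points, and identifying the boundaries by dilations $y=cx$. The {\it excess} of the decomposition is
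$$e=\F(X,g)+\sum_{k=1}^n\F(N_k)-m.$$
\end{definition}

For $n=0$, a decomposition is just a metric on $M$. Since $M$ is a manifold, every singular point is an attaching point. Note that $g$ may be replaced by any other metric on $X$. Let $V$ be obtained from $X$ by identifying those attaching points which are joined through a chain of ALE spaces.

\begin{lemma}\label{glue}
Given a decomposition, there are metrics $g_\tau$ on $M$ with the following properties as $\tau\to0$.

{\rm (i).} On any compact subset of $N_k$, $k\le n+1$, avoiding the attaching points, $g_\tau$ is eventually the metric of $N_k$ with lengths multiplied by $\tau_k=\tau^{n+1-k}$.

{\rm (ii).} Each integral in \eqref{func} tends to the sum of its values on $N_1,\dots,N_{n+1}$.

{\rm (iii).} $(M,g_\tau)\to(V,g)$ in the Gromov-Hausdorff topology, and the volumes converge. The orbifold $V$ is oriented and associated to $M$.
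\end{lemma}

\begin{proof}
We may assume that the metric is Euclidean at the center of each chart $y$. This is achieved by replacing $y$ by $Ay$, with $A$ positive definite and commuting with $\Gamma$. Such matrices form a convex set, so the glued manifold is unchanged.

Multiply lengths in $N_k$ by $\tau_k$. For an end of $N_k$ attached to $N_l$, put $\rho=(\tau_k\tau_l)^{1/2}$. Delete $\{\tau_k|x|>2\rho\}$ and $\{\tau_l|y|<\rho\}$, and identify the remaining annuli by $\tau_kx=\tau_ly$. On the overlap, $|x|\to\infty$ and $|y|\to0$. So in the coordinate $\tau_kx/\rho$, both metrics, divided by $\rho^2$, tend to the Euclidean metric in $C^2$. Joining them by a fixed cutoff function thus costs $o(1)$ in energy. This gives (i) and (ii).

The pieces coming from $N_1,\dots,N_n$ have diameter and volume tending to $0$. Crushing each component of their union to a point defines the map $M\to V$, and (iii) follows.
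\end{proof}

By (ii) and \eqref{GB}, every decomposition satisfies
\begin{equation}\label{bounds}
e\ge0,\qquad \sum_{k=1}^{n+1}\int_{N_k}|R|^2\le m+e+8\pi^2|\chi(M)|.
\end{equation}

We turn to the insertion of volume. Let $0\le d\le3$, and let $\Gamma\subset{\rm Isom}(\RR^{3-d})\times O(d+1)$ be a discrete group acting freely and cocompactly on $\RR^{3-d}\times S^d$; the second factor is omitted if $d=0$. A {\it tube} is a hypersurface $H=(\RR^{3-d}\times S^d)/\Gamma$ with a neighborhood $H\times(-\eta,\eta)$ on which the metric is
\begin{equation}\label{warp}
dr^2+g_{\RR^{3-d}}+\phi(r)^2g_{S^d},
\end{equation}
with $\phi=1+r$. This neighborhood is flat.

\begin{lemma}\label{inflate}
Suppose $M$ has a minimizing sequence containing tubes $H_i$ with $\vol H_i\to0$. Then {\rm (II)} holds.
\end{lemma}

\begin{proof}
Fix a term of the sequence, with $v=\vol H$ small. Below, $c$ and $C$ are universal constants, and $L$ is taken large depending on this term.

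Consider the piecewise linear function on an interval $[0,\ell]$ which rises from $1$ to $L$ with slope $1$, is constant for a length $v^{-1/2}L$, falls to $\frac12$ with slope $-1$, and rises to $1$ with slope $1$. Define $\phi$ by rounding off the last corner in a fixed way within $\{\phi<1\}$, and the first two corners, within $\{\phi>L/2\}$, by a fixed concave model dilated by $L$. Cut $M$ along $H$, and insert $H\times[0,\ell]$ with the metric \eqref{warp}. The result is a smooth metric on $M$.

The eigenvalues of the curvature operator of \eqref{warp} are among $0$, $-\phi''/\phi$ and $(1-\phi'^2)/\phi^2$. Hence $|R|\le C$ at the last corner, $|R|\le CL^{-2}$ on the plateau and its two corners, and $R=0$ on the rest of the inserted piece. A level set of $r$ has volume $v\phi^d$. So $\F$ increases by at most
$$Cv+Cv^{1/2}L^{d-3}\le Cv^{1/2},$$
while the total volume $W$ of the new metric satisfies $cv^{1/2}L^{d+1}\le W\le Cv^{1/2}L^{d+1}$.

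Let $Z=\{\phi\ge2\}$, which is the product of $H$ with an interval. The closure of $M\setminus Z$ has one or two components, of intrinsic diameter at most some $D$ independent of $L$. We claim that
\begin{equation}\label{inj}
|R|\le Cv^{1/4}W^{-1/2}\ \text{ on } Z,\qquad \inj\le Cv^{1/8}W^{1/4}\ \text{ on } M.
\end{equation}
The first estimate follows from $|R|\le CL^{-2}$ and $d\le3$. For the second, let $y\in Z$ and $\sigma=\phi(y)$. The ball $B_y(\sigma/2)$ lies in the inserted piece, has $|R|\le C\sigma^{-2}$, and has volume at most $Cv\sigma^{d+1}$. By volume comparison,
$$\min(\inj(y),c\sigma)^4\le Cv\sigma^{d+1}.$$
Since $v$ is small and $d\le3$, the minimum must be $\inj(y)$. Thus $\inj(y)^4\le CvL^{d+1}\le Cv^{1/2}W$.

For $y\notin Z$ it suffices to show $\inj(y)\le D+1$, since $W\to\infty$ with $L$. Otherwise $\partial B_y(D+1)$ is an embedded 3-sphere. Let $Z'$ be a half of $Z$ adjacent to the component containing $y$. One boundary component of $Z'$ lies inside this sphere and the other lies outside. So the sphere lies in $Z'$ and is homologous to $H$. Its projection to $H$ then has degree $\pm1$, and $H$ is simply connected. This forces $H$ to be the unit 3-sphere, which is impossible for small $v$. This proves \eqref{inj}.

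Now rescale to unit volume, with $L$ so large that $DW^{-1/4}<v$. We obtain a minimizing sequence with $\inj\le Cv_i^{1/8}$ everywhere, and with $|R|\le Cv_i^{1/4}$ outside two balls of radius $v_i=\vol H_i$. After applying diffeomorphisms, the centers $z_1,z_2$ are independent of $i$.

By Cheeger-Gromov \cite[Theorem 0.1]{CG}, there is $c_0>0$ with the following property. In a closed Riemannian 4-manifold, the points $y$ such that $|R|\le c_0\inj(y)^{-2}$ on $B_y(\inj(y)/c_0)$ lie in an open set carrying an F-structure of positive rank, whose orbit through $y$ has diameter at most $\inj(y)/c_0$. For $\varepsilon_i=v_i^{1/16}$ and $i$ large, this applies to every $y\notin B_i$.
\end{proof}

Call an orbifold {\it $\kappa$-non-collapsed} if $\vol B_x(\rho)\ge\kappa\rho^4$ whenever $f\le\rho^{-1}$ on $B_x(\rho)$.

\begin{proposition}\label{noncollapse}
If {\rm (II)} fails, there is $\kappa>0$ such that in every decomposition with $e\le\kappa$, each component of $X$ which admits no flat metric is $\kappa$-non-collapsed.
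\end{proposition}

\begin{proof}
Suppose not. After scaling, there are decompositions with $e\to0$, components $U_i$ admitting no flat metric, and balls $B_{x_i}(1)\subset U_i$ with $f\le1$ and volume tending to $0$. Passing to slightly smaller balls and rescaling, we may take $x_i$ regular.

Fix $w\in(0,1)$. Since $r^{-4}\vol B_{x_i}(r)\to\pi^2/2$ as $r\to0$, for large $i$ there is $r_i<1$ with $\vol B_{x_i}(r_i)=wr_i^4$. Necessarily $r_i\to0$. By Theorem \ref{cpt}, a subsequence of $(U_i,r_i^{-2}g_i,x_i)$ converges to a complete flat orbifold $\RR^4/\Gamma$ containing a unit ball of volume $w$. The limit is non-compact, since $U_i$ admits no flat metric.

By Bieberbach's theorem \cite[\S5.4]{R}, we may write $\RR^4=\RR^{3-d}\times\RR^{d+1}$, $0\le d\le3$, where $\Gamma$ acts cocompactly on the first factor and orthogonally on the second. Let $y$ be the coordinate on the second factor. An element fixing a point with $y\neq0$ fixes a line. As the singular points are isolated, $\Gamma$ acts freely on $\{y\ne0\}$. So each component of $H_\rho=\{|y|=\rho\}/\Gamma$ becomes a tube when lengths are divided by $\rho$. For all large $\rho$,
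$$\rho^{-3}\vol H_\rho\le4w.$$
Indeed, if $d<3$ the left side tends to $0$. If $d=3$ it equals $2\pi^2/|\Gamma|$, while every unit ball in $\RR^4/\Gamma$ has volume at least $\pi^2/(2|\Gamma|)$.

Fix such a $\rho$. Using a cutoff function, make $r_i^{-2}g_i$ equal to the flat metric on the image of $\{\rho\le|y|\le2\rho\}/\Gamma$. The excess still tends to $0$. Fix $i$ with $e<w$, and choose $\rho'\in(\rho,2\rho)$ so that $H_{\rho'}$ contains no attaching point. Lemma \ref{glue} and a rescaling give a metric on $M$ with $\F<m+w$ which contains a tube of volume at most $4w$. Since $w$ is arbitrary, (II) holds by Lemma \ref{inflate}, a contradiction.
\end{proof}

\section{Existence of Minimizers.}

Throughout this section we assume that (II) fails. Fix $\kappa$ as in Proposition \ref{noncollapse}, and let $\delta=\delta(\kappa,1)$ be given by Lemma \ref{gap}.

\begin{lemma}\label{regular}
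Let $U$ be a component of $X$ admitting no flat metric, in a decomposition with $e\le\kappa$. Without increasing $e$, the metric on $U$ may be replaced by one with $\max_Uf=1$ and $|\nabla^jR|\le C_j$ for all $j$.
\end{lemma}

\begin{proof}
Run the flow \eqref{flow} on $U$ for a maximal time, and put $\lambda(t)=\max_Uf$. The excess does not increase, so $U$ remains $\kappa$-non-collapsed. Hence $\vol U\ge\kappa\lambda^{-4}$. Since the volume is constant, $\lambda$ has a positive lower bound.

There is a time $t_0\ge\lambda(t_0)^{-4}$ such that $\lambda\le2\lambda(t_0)$ on $[t_0-\lambda(t_0)^{-4},t_0]$. If $\lambda$ is unbounded, take the first time at which it reaches a sufficiently large value. If $\lambda$ is bounded, the flow exists for all time, and we take $t_0$ large with $\lambda(t_0)$ close to $\limsup_{t\to\infty}\lambda$. Now rescale so that $\lambda(t_0)=1$, and apply Lemma \ref{smooth}.
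\end{proof}

To identify non-compact limits of such metrics, we use the following result of Tian-Viaclovsky, which assumes no differential equation.

\begin{theorem}\label{TV}
Let $N$ be a complete, connected, non-compact orbifold with finitely many singular points, and let $r$ be the distance to a base point. Suppose that $f=o(r^{-1})$, that $\vol B_y(\rho)\ge c\rho^4$ for some $c>0$ and all $y,\rho$, and that the image of $H^1_c(N,\RR)\to H^1(N,\RR)$ is finite dimensional. Then $N$ has finitely many ends, and each has coordinates as in the definition of an ALE space.
\end{theorem}

This is \cite[Theorem 4.1]{TV1}, in the form \cite[Theorem 5.2]{TV2}. The topological hypothesis there is that there are only finitely many disjoint ``bad annuli''. Their number is at most the dimension of the image above, by an argument of Carron given in \cite[proof of Theorem 2.3]{TV3}.

\begin{proposition}\label{limit}
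Consider a sequence of decompositions with a fixed list $N_1,\dots,N_n$ and with $e\to0$. Let $U_i\subset X_i$ be components admitting no flat metric, with metrics as in Lemma \ref{regular}, and choose $x_i\in U_i$ with $f(x_i)=1$. Then a subsequence of $(U_i,x_i)$ converges smoothly to an orbifold $(N,x)$ with $\int_N|R|^2\ge\delta$, which is either compact or ALE.
\end{proposition}

\begin{proof}
The limit exists by Proposition \ref{noncollapse} and Theorem \ref{cpt}. It is $\kappa$-non-collapsed, with $f\le1=f(x)$, and $\int_N|R|^2<\infty$ by \eqref{bounds}. It has finitely many singular points, since the number of attaching points is fixed. A compact perturbation lowering $\F(N)$ could be transplanted to $U_i$, and would make $e$ negative for large $i$. Hence $G=0$ on $N$, and $\int_N|R|^2\ge\delta$ by Lemma \ref{gap}. Suppose that $N$ is non-compact. We verify the three hypotheses of Theorem \ref{TV}.

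If the first fails, there are $\theta\in(0,1)$ and points $y_j$ with $r_j=r(y_j)\to\infty$ and $r_jf(y_j)\ge\theta$. Let $p_j$ maximize
$$f(p)\big(\tfrac12r_j-\dist(p,y_j)\big)$$
on $B_{y_j}(r_j/2)$, and put $\rho_j=\theta/(4f(p_j))$. The maximum is at least $\theta/2$, so the second factor is at least $2\rho_j$ at $p_j$. Hence $f\le2f(p_j)\le\rho_j^{-1}$ on $B_{p_j}(\rho_j)\subset B_{y_j}(r_j/2)$. By Lemma \ref{gap}, each of these balls has $\int|R|^2\ge\delta(\kappa,\theta/4)$. They leave every compact set, which contradicts $\int_N|R|^2<\infty$.

In particular $f\le C/r$ on $N$. Given a ball $B_y(\rho)$, take a point at distance $\rho/2$ from $y$. Either this point or $y$ is a point $y'$ with $r(y')\ge\rho/4$. For a small fixed $c>0$, we have $f\le(c\rho)^{-1}$ on $B_{y'}(c\rho)\subset B_y(\rho)$. So $\vol B_y(\rho)\ge\kappa c^4\rho^4$.

Finally, let $\alpha_1,\dots,\alpha_q$ be closed, compactly supported 1-forms which are independent in $H^1(N,\RR)$. Their independence is detected by their periods over finitely many loops. Transplant the forms and loops to some $U_i$. Push the loops off the attaching points, and subtract exact forms so that the $\alpha_j$ vanish near these points. The forms then extend by zero to $M$, with the same periods. Hence $q\le b_1(M)$.
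\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Call a list $N_1,\dots,N_n$ of ALE spaces {\it admissible} if each has $\int|R|^2\ge\delta$, and if the list occurs in decompositions of arbitrarily small excess. The empty list is admissible, and by \eqref{bounds} the length of an admissible list is bounded. Choose one of maximal length, and decompositions with this list and with $e\to0$. The closed orbifolds $X_i$ may depend on $i$. However, their number of components is bounded, since $M$ is connected and the number of attaching points is fixed. So we may assume this number is constant, and treat the components one at a time, passing to subsequences as needed.

If the components $U_i$ admit flat metrics, give them flat metrics. Otherwise, apply Lemma \ref{regular} and Proposition \ref{limit} to obtain a limit $N$. We claim that $N$ is compact.

Suppose instead that $N$ is ALE, and let $N(\rho)$ be the compact domain obtained by truncating its ends at $|x|=\rho$. For fixed large $\rho$ and all large $i$, view $N(3\rho)$ as a domain in $U_i$. After changing $\rho$ slightly, no attaching point lies on $\partial N(\rho)$. Remove $N(\rho)$ from $U_i$, and cap each boundary component with the flat cone $\{|x|\le\rho\}/\Gamma$, using the coordinates of the corresponding end. Join the flat metric to that of $U_i$ by a cutoff on $\{\rho\le|x|\le2\rho\}$.

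This gives a decomposition with list $N_1,\dots,N_n,N$. The ends of $N$ are attached at the vertices of the cones, and the old attaching points in $N(\rho)$ now belong to $N$. As $i\to\infty$, the energy of the discarded metric tends to $\F(N(2\rho))$, which tends to $\F(N)$ as $\rho\to\infty$. In the same iterated limit, the energy of the caps and joins tends to $0$, by the ALE condition. So the new excess is arbitrarily small, and the longer list is admissible. This contradicts maximality, and proves the claim.

Since $N$ is compact, $U_i$ is diffeomorphic to $N$ for large $i$, and we give it the limit metric. This changes the excess by $o(1)$. When all components have been treated, the excess still tends to $0$, but it no longer depends on $i$. Thus there is a decomposition with $e=0$. Scale its metric $g_0$ on $X$ to unit volume.

The equation $e=0$ is the energy identity in \eqref{identity}. Since every decomposition has $e\ge0$, the metric $g_0$ minimizes $\F$ on $X$, and each $N_k$ minimizes $\F$ among compact perturbations. The metrics $g_\tau$ of Lemma \ref{glue}, normalized to unit volume, then give the minimizing sequence required in (I).
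\end{proof}

\begin{remark}
The two cases are not exclusive, and, as the formulation in \cite{A} permits, the small balls in (II) may contain most of the topology of $M$. For instance, a product of two closed hyperbolic surfaces is Einstein, so it minimizes ${\mathcal R}^2$ and (I) holds. Pinching a closed geodesic in one factor and applying Proposition \ref{noncollapse} shows that (II) holds as well. Because the proof chooses the sequence, it does not address the other results of \cite{A}, on moduli spaces and on F-structures on all of $M$ when the energy is small.
\end{remark}

\end{document}
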